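\documentclass[11pt,twoside]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thms}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An elementary proof of the Carderi--Thom theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carderi and Thom proved that the rank-completion of the union of the groups $\SL_{2^k}(q)$ is exotic, extremely amenable and topologically simple modulo its center, and that its discrete subgroups include all countable amenable groups and, for odd $q$, a non-abelian free group. We give a short self-contained proof of the whole theorem, which also yields the free group for even $q$.
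\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix a prime power $q$. For a matrix $a\in M_n(\Fq)$, write $\rk(a)$ for its rank and $\rho(a):=\rk(a)/n$ for its \textit{normalized rank}. The maps $a\mapsto\diag(a,a)$ preserve $\rho$, and we treat them as inclusions
\[\Fq\subset M_2(\Fq)\subset M_4(\Fq)\subset\cdots.\]
On the union of this chain, $\dist(a,b):=\rho(a-b)$ is a metric. Its restriction to $A_0(q):=\bigcup_k\SL_{2^k}(q)$ is bi-invariant, so the completion $A(q)$ of $A_0(q)$ is a Polish group. This note gives an elementary proof of the following result of Carderi and Thom \cite{CT}, who obtained the free subgroup under the assumption that $q$ is odd.

\begin{thms}
For every prime power $q$:
\begin{itemize}
\item $A(q)$ has no non-trivial strongly continuous unitary representation,
\item $A(q)$ is extremely amenable,
\item the center of $A(q)$ is the group $Z\cong\Fq^\times$ of non-zero scalars, and $A(q)/Z$ is topologically simple,
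\item each countable amenable group, as well as the free group of rank two, is isomorphic to a discrete subgroup of $A(q)$.
\end{itemize}
\end{thms}

The proof uses linear algebra, the characters of a finite abelian group, weak-$*$ compactness of the probability measures on a compact space, and F\o lner's criterion.

As in \cite{CT}, it is convenient to view $A(q)$ as the closure of $A_0(q)$ in the completion $M$ of $\bigcup_kM_{2^k}(\Fq)$. The inequalities
\[\rho(a+b)\leq\rho(a)+\rho(b),\qquad \rho(ab)\leq\min\{\rho(a),\rho(b)\}\]
show that the ring operations extend continuously to $M$, and they remain valid there. Moreover, \textit{$A(q)$ is the whole unit group of $M$}. Indeed, a matrix $a\in M_n(\Fq)$ becomes invertible after a perturbation of rank $n-\rk(a)$, and rescaling one row then puts it in $\SL_n(q)$. Thus $a$ is within $1-\rho(a)+1/n$ of $\SL_n(q)$. Passing to the limit, every $a\in M$ with $\rho(a)=1$, and in particular every unit, lies in $A(q)$. Hence $A(q)$ contains $Z$ and all the groups $\GL_{2^k}(q)$.

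Since $\SL_n(q)$ is generated by the \textit{elementary matrices} $1+\lambda e_{ij}$ with $i\neq j$, we also have the following.
\begin{equation}\tag{$\star$}\label{eq:gen}
\parbox{0.85\textwidth}{\itshape A closed subgroup of $A(q)$ that contains the elementary matrices of $\SL_{2^k}(q)$ for all large $k$ is equal to $A(q)$.}
\end{equation}

\subsection*{Unitary representations and extreme amenability}

Groups with the first property are called \textit{exotic}. The proof in \cite{CT} rests on Gluck's character estimates \cite{Gluck}, and Schneider and Thom \cite{ST} build on it to treat the unit groups of all non-discrete irreducible continuous rings. The simplest earlier proof we know is due to Jiang \cite{Jiang}. He works over an arbitrary ring with a Sylvester rank function and uses a Kazhdan estimate, uniform in $m$, for the rank-one matrices in the additive group $M_m(\mathbb Z)$. Section~\ref{sec:exotic} is his argument, in the averaging form of \cite[Remark 3.4]{Jiang}, carried out in the finite group $M_m(\Fq)$. This removes the spectral measures and a limiting process, but we claim no new idea for this part. Extreme amenability follows by the argument of Herer and Christensen \cite{HC}, also used in \cite{CT,Jiang}, which we include in Section~\ref{sec:ea}.

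\subsection*{Normal subgroups and discrete subgroups}

The main simplifications concern the last two assertions. Topological simplicity is deduced in \cite{CT} from the covering theorem of Liebeck and Shalev \cite{LS}. Using the structure theory of continuous rings, Schneider extended it to all non-discrete irreducible ones \cite{Sch1} and later proved abstract simplicity \cite{Sch2}. By \eqref{eq:gen}, however, there is no need to cover the whole group by conjugacy classes. It suffices to reach the elementary matrices near the identity, and in Section~\ref{sec:simple} we do so with a product of four conjugates.

The embedding of amenable groups in \cite{CT} relies on Ornstein--Weiss theory \cite{OW} and on the uniqueness theorem of von Neumann and Halperin \cite{Halperin}; see also Elek's embedding of amenable group algebras \cite{Elek1}. In Section~\ref{sec:disc} we replace both tools by a random ordering of a finite set and the compactness of a simplex. The free group is found in \cite{CT} inside the Ore skew-field of a group algebra, by a theorem of Gon\c calves, Mandel and Shirvani \cite{GMS}. We generate it by two explicit $2\times2$ polynomial matrices.

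\subsection*{Scope}

Besides the theorem above, \cite{CT} contains quantitative results on measure concentration, Ramsey theory and products of conjugacy classes. We do not reprove these, nor do we address the open problems listed there.

\section{Triviality of unitary representations}\label{sec:exotic}

The following lemma is the finite version of \cite[Corollary 3.3]{Jiang}.

\begin{lem}\label{lem:rankone}
Let $\pi$ be a unitary representation of the additive group $M_m(\Fq)$, let $\xi$ be a vector and put $\ell(x):=\|\pi(x)\xi-\xi\|$. Then
\[\ell(x)\leq2\max_{\rk(y)\leq1}\ell(y),\qquad\forall x\in M_m(\Fq).\]
\end{lem}

\begin{proof}
Write $\xi$ as an orthogonal sum $\sum_\chi\xi_\chi$ over the characters of $M_m(\Fq)$, where $\pi(x)\xi_\chi=\chi(x)\xi_\chi$. With $s:=\sum_{\chi\neq1}\|\xi_\chi\|^2$, we have
\[\ell(x)^2=\sum_{\chi\neq1}|\chi(x)-1|^2\,\|\xi_\chi\|^2\leq4s.\]
Choose $v,w\in\Fq^m$ uniformly and independently, and let $\chi\neq1$. For fixed $v$, the character $w\mapsto\chi(vw^{T})$ has mean $0$ unless it is trivial. The vectors $v$ for which it is trivial form a subgroup of $\Fq^m$, which is proper because the matrices $vw^T$ generate $M_m(\Fq)$ additively. Therefore $0\leq\mathbb E\,\chi(vw^T)\leq1/2$, and so $\mathbb E\,|\chi(vw^T)-1|^2\geq1$. Summing over $\chi$ gives $\mathbb E\,\ell(vw^T)^2\geq s$, and the lemma follows.
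\end{proof}

Now let $\pi$ be a strongly continuous unitary representation of $A(q)$, let $\xi$ be a vector and let $t=1+\lambda e_{ij}\in\SL_{2^k}(q)$ be elementary. For $m$ a power of two, consider the homomorphism
\[(M_m(\Fq),+)\to\SL_{m2^k}(q),\qquad x\mapsto1+x\otimes\lambda e_{ij},\]
where $x\otimes b$ is the block matrix $(x_{rs}b)_{r,s}$. It sends the identity matrix to $\diag(t,\dots,t)=t$, and matrices of rank at most one to elements within $1/m$ of $1$. By Lemma~\ref{lem:rankone},
\[\|\pi(t)\xi-\xi\|\leq2\sup\{\|\pi(g)\xi-\xi\|\mid\dist(g,1)\leq1/m\}.\]
The right side tends to $0$ as $m\to\infty$. So $\ker\pi$ contains all elementary matrices, and $\pi$ is trivial by \eqref{eq:gen}.

\section{From exoticness to extreme amenability}\label{sec:ea}

Let $A(q)$ act continuously on a non-empty compact Hausdorff space $X$. We have to find a fixed point. By compactness, $g\mapsto f\circ g$ is continuous in the supremum norm for each $f\in C(X)$.

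Pick $x_0\in X$ and let $\mu$ be a weak-$*$ cluster point of the uniform probability measures on the finite orbits $\SL_{2^k}(q)x_0$. The Radon measure $\mu$ is invariant under $A_0(q)$, and hence under $A(q)$. The resulting unitary representation on $L^2(X,\mu)$ is strongly continuous because $C(X)$ is dense, so it is trivial by Section~\ref{sec:exotic}. Thus, for $f\in C(X)$ and $g\in A(q)$, the functions $f\circ g$ and $f$ agree almost everywhere, and therefore on the support of $\mu$. As continuous functions separate points, every point of this non-empty support is fixed.

\section{Topological simplicity modulo the center}\label{sec:simple}

Taking a commutator with a transvection is a classical step in proving that $\mathrm{PSL}_n(q)$ is simple. We perform this step on a whole subspace at once. Recall that, by the Jordan normal form, two $n\times n$ matrices of square zero are conjugate if they have the same rank.

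\begin{lem}\label{lem:four}
Let $g\in\GL_n(q)$ and let $m\geq 1$ be an integer such that $\rk(g-\lambda)\geq4m$ for all $\lambda\in\Fq$. If $z\in M_n(\Fq)$ satisfies $z^2=0$ and $\rk(z)<m$, then $1+z$ is a product of four $\GL_n(q)$-conjugates of $g^{\pm1}$.
\end{lem}

\begin{proof}
Let $W\subset\Fq^n$ be a maximal subspace with $W\cap gW=0$. Put $U:=W\oplus gW$ and let $P$ be the projection along $U$ onto a complement $C$. For $v\in C$, the vectors $v$ and $gv$ are linearly dependent modulo $U$, since otherwise we could add $v$ to $W$. Hence every non-zero vector of $C$ is an eigenvector of $Pg|_C$, and so this map is a scalar $\lambda$. Then $(g-\lambda)C\subset U$, which gives
\[4m\leq\rk(g-\lambda)\leq2\dim U=4\dim W.\]

Shrink $W$ to dimension $m$. As $n\geq4m$, there is a matrix $x$ with image $W$ that vanishes on $g^{-1}W+W+gW$. Both $x$ and $x':=gxg^{-1}$ take values in $W+gW$ and vanish on $W+gW$, so all products of two of them are zero. Consequently $y:=x'-x$ has square zero and
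\[1+y=(1+x')(1-x)=g\cdot(1+x)g^{-1}(1+x)^{-1}\]
is a product of two conjugates of $g^{\pm1}$. If $yv=0$, then $xv=x'v\in W\cap gW=0$. Thus $\rk(y)\geq\rk(x)=m$.

Since $\rk(z)<\rk(y)$, the space $\im y$ has a nilpotent endomorphism $b$ of rank $\rk(z)$. The matrices $(1+b)y$ and $by$ have square zero and have the ranks of $y$ and $z$, so they are conjugate to $y$ and $z$, respectively. The identity
\[1+by=\bigl(1+(1+b)y\bigr)(1+y)^{-1}\]
now proves the lemma.
\end{proof}

\begin{prop}\label{prop:normal}
Every proper closed normal subgroup of $A(q)$ is contained in $Z$.
\end{prop}

This gives the third assertion of the theorem. Indeed, the center is closed and normal, it contains $Z$, and it is proper because $A(q)$ is not abelian. So it equals $Z$. Taking preimages shows that every proper closed normal subgroup of $A(q)/Z$ is trivial.

\begin{proof}[Proof of Proposition \ref{prop:normal}]
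Let $N$ be a closed normal subgroup containing some $g\notin Z$, so that $\delta:=\min_{\lambda\in\Fq}\rho(g-\lambda)>0$. Let $t\in\SL_{2^k}(q)$ be an elementary matrix, where $2^{-k}\leq\delta/16$. Given $0<\eps<\delta/2$, choose a power of two $n\geq2^k$ and $h\in\SL_n(q)$ with $\dist(g,h)<\eps$. Put $m:=2n/2^k$. In $M_n(\Fq)$ we have
\[(t-1)^2=0,\qquad\rk(t-1)<m,\qquad\rk(h-\lambda)\geq\delta n/2\geq4m\quad\forall\lambda\in\Fq.\]
By Lemma~\ref{lem:four}, $t$ is a product of four conjugates of $h^{\pm1}$ in $A(q)$. Replacing $h$ by $g$ in this product gives an element of $N$, which by bi-invariance is within $4\eps$ of $t$. Since $N$ is closed, $t\in N$. Hence $N=A(q)$ by \eqref{eq:gen}.
\end{proof}

\section{On discrete subgroups of $A(q)$}\label{sec:disc}

\subsection{Amenable groups}

We write $\ord(\gamma)$ for the order of a group element, with $1/\infty=0$.

\begin{prop}\label{prop:amenable}
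For every countable amenable group $\Gamma$ there is a homomorphism $\sigma\colon\Gamma\to A(q)$ such that
\[\dist(\sigma(\gamma),1)\geq1-\frac1{\ord(\gamma)}\geq\frac12,\qquad\forall\gamma\neq1.\]
In particular, $\sigma$ is injective and has discrete image.
\end{prop}

Passing to $\Gamma\times\mathbb Z$, we may assume that $\Gamma=\{\gamma_1,\gamma_2,\dots\}$ is infinite. Below, $E$ and $F$ are non-empty finite subsets of $\Gamma$. By F\o lner's criterion, the quantity
\[\beta(F):=\sum_{i\geq 1}2^{-i}\,\frac{|\gamma_iF\sd F|}{|F|}\]
takes arbitrarily small values. As in \cite{CT,Elek1}, we truncate the regular representation. Let $\sigma_E(\gamma)$ be the endomorphism of $\Fq^E$ that sends the basis vector $x\in E$ to $\gamma x$ if $\gamma x\in E$, and to $0$ otherwise. We will obtain $\sigma$ as a limit of conjugates of the maps $\sigma_E$.

The first step is to cut $E$ into small pieces. The device is Broder's min-hashing \cite{Broder}; random orders are used similarly to partition metric spaces in \cite{CKR}.

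\begin{lem}\label{lem:cut}
For all $E$ and $F$, there is a partition of $E$ into right translates of subsets of $F$ such that $\sum_i2^{-i}|B_i|\leq\beta(F)|E|$, where $B_i$ is the set of $x\in E$ for which $\gamma_ix$ lies in $E$ but not in the piece of $x$.
\end{lem}

\begin{proof}
Give $F^{-1}E$ a uniformly random linear order. For $x\in E$, let $c(x)$ be the least element of $F^{-1}x$, and partition $E$ into the fibers of $c$. Since $x\in Fc(x)$, each fiber lies in a right translate of $F$. Suppose that $x,\gamma x\in E$. Then $c(x)=c(\gamma x)$ unless the least element of $F^{-1}x\cup F^{-1}\gamma x$ belongs to just one of the two sets. This has probability
\[\frac{|F^{-1}x\sd F^{-1}\gamma x|}{|F^{-1}x\cup F^{-1}\gamma x|}\leq\frac{|\gamma F\sd F|}{|F|}.\]
So the expectation of $\sum_i2^{-i}|B_i|$ is at most $\beta(F)|E|$, and some order gives the required partition.
\end{proof}

On the set $M^\Gamma$ of all maps from $\Gamma$ to $M$, define
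\[D(\tau,\tau'):=\sum_{i\geq1}2^{-i}\dist(\tau(\gamma_i),\tau'(\gamma_i)),\qquad\overline D(\tau,\tau'):=\inf_{u\in A(q)}D(\tau,u\tau'u^{-1}).\]
The metric $D$ is complete and describes pointwise convergence. It is invariant under conjugation, so $\overline D$ is a pseudo-metric. If $|E|$ is a power of two, a numbering of $E$ makes $\sigma_E$ an element of $M^\Gamma$, and different numberings give conjugate elements. In the next proof we compare two such elements by counting pieces of each shape, as is done for hyperfinite graphs in \cite{Elek2,NS}.

\begin{lem}\label{lem:compact}
The set of all $\sigma_E$ with $|E|$ a power of two is totally bounded for $\overline D$.
\end{lem}

\begin{proof}
Fix $F$, and let $T$ range over its non-empty subsets. Let $\mathcal S_F\subset M^\Gamma$ consist of the block diagonal maps $\bigoplus_T\sigma_T^{\oplus m_T}$ whose size $n=\sum_Tm_T|T|$ is a power of two.

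Partition $E$ as in Lemma~\ref{lem:cut}, and let $\tau$ be the direct sum of the maps $\sigma_Q$ over the pieces $Q$. The matrices $\sigma_E(\gamma_i)$ and $\tau(\gamma_i)$ differ only in the columns indexed by $B_i$, so $D(\sigma_E,\tau)\leq\beta(F)$. Right translation by $c$ identifies $\sigma_T$ with $\sigma_{Tc}$, so $\tau$ is conjugate to an element of $\mathcal S_F$. As $\beta(F)$ can be made arbitrarily small, it remains to show that each $\mathcal S_F$ is totally bounded.

Assign to an element of $\mathcal S_F$ the probability vector $p=(m_T|T|/n)_T$, which is unchanged by the diagonal inclusions. Given $\tau,\tau'\in\mathcal S_F$ with vectors $p,p'$, view them at a common size. Permute their blocks so that both begin with $\min\{m_T,m_T'\}$ copies of each $\sigma_T$, in the same order. The remaining blocks occupy a fraction $1-\sum_T\min\{p_T,p'_T\}$ of the coordinates, whence $\overline D(\tau,\tau')\leq\|p-p'\|_1$. The lemma follows because a finite-dimensional simplex is totally bounded.
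\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:amenable}]
Since $\Gamma$ is infinite, for any $F$ and $k$ we can form a set $E$ of size $2^k$ from disjoint right translates of $F$ and fewer than $|F|$ further points. It satisfies $\beta(E)\leq\beta(F)+2|F|/2^k$. Hence there are sets $E_n$ with $\beta(E_n)\to0$ whose sizes are powers of two.

By Lemma~\ref{lem:compact}, we may pass to a subsequence with $\overline D(\sigma_{E_n},\sigma_{E_{n+1}})<2^{-n}$. Conjugating its terms one after another, we obtain a Cauchy sequence for $D$. Let $\sigma\in M^\Gamma$ be its limit. The matrices $\sigma_E(\gamma)\sigma_E(\gamma')$ and $\sigma_E(\gamma\gamma')$ agree on every basis vector $x$ with $\gamma'x\in E$, so their distance is at most $|\gamma'E\sd E|/|E|$. Thus $\sigma$ is multiplicative. As $\sigma(1)=1$, it is a homomorphism into the unit group $A(q)$.

Finally, suppose that $\sigma_E(\gamma)v=v$, and view $v$ as a function on $\Gamma$ supported in $E$. Then $v$ is the truncation to $E$ of its translate $\gamma v$. The two functions have supports of equal size, so $\gamma v=v$. Hence $v$ is constant on the orbits of $\langle\gamma\rangle$ and vanishes on those not contained in $E$. The kernel of $\sigma_E(\gamma)-1$ therefore has dimension at most $|E|/\ord(\gamma)$, and the required inequality follows in the limit.
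\end{proof}

\begin{rem}
For torsion-free $\Gamma$, the image of $\sigma$ is \textit{$1$-discrete}: distinct elements are at distance $1$. Proposition 4.1 of \cite{CT} asserts a $1$-discrete embedding for all countable amenable groups, but some restriction on torsion is necessary. If $g\in A(q)$ has order $p=\operatorname{char}\Fq$, then $(g-1)^p=0$, and Sylvester's inequality $\rho(ab)\geq\rho(a)+\rho(b)-1$ gives $\dist(g,1)\leq1-1/p$. So our bound is sharp for elements of order $p$. The main theorem of \cite{CT} claims only discreteness and is not affected.
\end{rem}

\subsection{The free group}

The following result completes the proof of the theorem.

\begin{thm}\label{thm:free}
For every $q$, the free group of rank two is isomorphic to a $1$-discrete subgroup of $A(q)$.
\end{thm}

We first map polynomial matrices into $M$. This is a $2\times2$ version of the truncation used in \cite[Section 4]{CT}, for the group $\mathbb Z$.

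\begin{lem}\label{lem:poly}
There is a unital ring homomorphism $\Phi\colon M_2(\Fq[X])\to M$ such that $\rho(\Phi(f\cdot1))=1$ for every non-zero $f\in\Fq[X]$.
\end{lem}

\begin{proof}
Write $w\in M_2(\Fq[X])$ as $\sum_{i=0}^rw_iX^i$ with $w_i\in M_2(\Fq)$, and put $w_i=0$ for all other integers $i$. The action of $w$ on $(\Fq[X]/(X^n))^2$ is given by the block matrix
\[\Phi_n(w):=(w_{i-j})_{0\leq i,j<n}\in M_{2n}(\Fq),\]
so $\Phi_n$ is a unital ring homomorphism. The matrices $\Phi_{2n}(w)$ and $\diag(\Phi_n(w),\Phi_n(w))$ differ in at most $2r$ rows. Hence $\Phi(w):=\lim_k\Phi_{2^k}(w)$ exists and defines a unital ring homomorphism. For $f\neq0$, multiplication by $f$ on $\Fq[X]/(X^n)$ has a kernel of dimension at most $\deg f$, which gives $\rho(\Phi(f\cdot1))=1$.
\end{proof}

The degree count below is the classical one behind Nagao's description of $\GL_2(\Fq[X])$ as an amalgam \cite{Nagao}.

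\begin{proof}[Proof of Theorem \ref{thm:free}]
In $\SL_2(\Fq[X])$, put
\[u(f):=\begin{pmatrix}1&f\\0&1\end{pmatrix},\qquad l(f):=\begin{pmatrix}1&0\\f&1\end{pmatrix},\qquad a:=u(X)\,l(X),\qquad b:=u(X^2)\,l(X^2).\]
Let $w$ be the value of a non-empty reduced word in $a^{\pm1},b^{\pm1}$. We claim that $\tr w$ is not constant. For this we may assume that the word is cyclically reduced. Expand it into factors $u(\cdot)$ and $l(\cdot)$, and read it cyclically. Each letter contributes one factor of each kind. Two factors of the same kind meet only in the middle of $ab^{-1}$, $ba^{-1}$, $a^{-1}b$ or $b^{-1}a$, where they merge into one factor with argument $\pm(X-X^2)$. So $w$ is conjugate to a non-empty product of matrices
\[u(f)\,l(g)=\begin{pmatrix}1+fg&f\\g&1\end{pmatrix}\]
with $f$ and $g$ non-constant. As a polynomial in $X$, each of these has positive degree, and its leading coefficient is a non-zero multiple of $e_{11}$. The same then holds for their product, which proves the claim.

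In particular $w\neq1$, so $a$ and $b$ generate a free group of rank two. By the Cayley--Hamilton theorem, $(w-1)(w^{-1}-1)=(2-\tr w)\cdot1$. Lemma~\ref{lem:poly} now gives
\[\dist(\Phi(w),1)\geq\rho\bigl(\Phi((2-\tr w)\cdot1)\bigr)=1.\]
Thus $\Phi$ maps $\langle a,b\rangle$ isomorphically onto a $1$-discrete subgroup of the unit group $A(q)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Broder}
Andrei Z. Broder.
\newblock On the resemblance and containment of documents.
\newblock In \emph{Compression and Complexity of Sequences 1997}, 21--29. IEEE, 1997.

\bibitem{CKR}
Gruia Calinescu, Howard Karloff, and Yuval Rabani.
\newblock Approximation algorithms for the $0$-extension problem.
\newblock \emph{SIAM J. Comput.}, 34(2):358--372, 2005.

\bibitem{CT}
Alessandro Carderi and Andreas Thom.
\newblock An exotic group as limit of finite special linear groups.
\newblock \emph{Ann. Inst. Fourier}, 68(1):257--273, 2018. arXiv:1603.00691.

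\bibitem{Elek1}
G\'abor Elek.
\newblock Connes embeddings and von Neumann regular closures of group algebras.
\newblock arXiv:1006.5378, 2010.

\bibitem{Elek2}
G\'abor Elek.
\newblock Finite graphs and amenability.
\newblock arXiv:1204.0449, 2012.

\bibitem{Gluck}
David Gluck.
\newblock Sharper character value estimates for groups of Lie type.
\newblock \emph{J. Algebra}, 174:229--266, 1995.

\bibitem{GMS}
Jairo Z. Gon\c{c}alves, Arnaldo Mandel, and Mazi Shirvani.
\newblock Free products of units in algebras. I. Quaternion algebras.
\newblock \emph{J. Algebra}, 214:301--316, 1999.

\bibitem{Halperin}
Israel Halperin.
\newblock Von Neumann's manuscript on inductive limits of regular rings.
\newblock \emph{Canad. J. Math.}, 20:477--483, 1968.

\bibitem{HC}
Wojciech Herer and Jens Peter Reus Christensen.
\newblock On the existence of pathological submeasures and the construction of exotic topological groups.
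\newblock \emph{Math. Ann.}, 213:203--210, 1975.

\bibitem{Jiang}
Baojie Jiang.
\newblock Exotic unit groups of Sylvester rank completions.
\newblock arXiv:2609.24212, 2026.

\bibitem{LS}
Martin W. Liebeck and Aner Shalev.
\newblock Diameters of finite simple groups: sharp bounds and applications.
\newblock \emph{Ann. of Math.}, 154(2):383--406, 2001.

\bibitem{Nagao}
Hirosi Nagao.
\newblock On $\GL(2,K[x])$.
\newblock \emph{J. Inst. Polytech. Osaka City Univ. Ser. A}, 10:117--121, 1959.

\bibitem{NS}
Ilan Newman and Christian Sohler.
\newblock Every property of hyperfinite graphs is testable.
\newblock \emph{SIAM J. Comput.}, 42(3):1095--1112, 2013.

\bibitem{OW}
Donald S. Ornstein and Benjamin Weiss.
\newblock Entropy and isomorphism theorems for actions of amenable groups.
\newblock \emph{J. Analyse Math.}, 48:1--141, 1987.

\bibitem{Sch1}
Friedrich Martin Schneider.
\newblock Geometric properties of unit groups of von Neumann's continuous rings.
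\newblock arXiv:2509.01556, 2025.

\bibitem{Sch2}
Friedrich Martin Schneider.
\newblock Projective simplicity and Bergman's property for unit groups of continuous rings.
\newblock arXiv:2510.23752, 2025.

\bibitem{ST}
Friedrich Martin Schneider and Andreas Thom.
\newblock Unitary representations and von Neumann's continuous geometries.
\newblock arXiv:2604.26104, 2026.

\end{thebibliography}

\end{document}
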